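\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\epl}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\title{A Complete Characterization of the R\'enyi Entropy Rates of Stationary Ergodic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We determine all functions that occur as the R\'enyi entropy rate, over all real orders, of a stationary ergodic process on a given finite alphabet. More generally, we determine all possible sets of limit points of the normalized R\'enyi block entropies. Every such set is realized by a generator of every aperiodic ergodic system that has the prescribed Shannon entropy, provided that this entropy is below the logarithm of the alphabet size. The discontinuity at order $1$ found by Wu, Li, Xu and Han is a special case. The existence problem that they left open has a negative answer: even for a process isomorphic to a Bernoulli shift, the rate can fail to exist at every order other than $0$ and $1$.
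\end{abstract}

\section{Introduction}

Fix a finite alphabet $A$ with $|A|\ge2$, and let $Z=\{Z_n\}_{n\in\mathbb Z}$ be a stationary process over $A$ with distribution $\mu$. Logarithms are natural. For $\alpha\in\mathbb R$, put
$$
F_n^\mu(\alpha)\triangleq\frac1n\log\sum_{w\in A^n:\ \mu(w)>0}\mu(w)^\alpha .
$$
The {\em normalized R\'enyi entropy} of $Z_1^n$ is
$$
f_n(\alpha)\triangleq\frac{H_\alpha(Z_1^n)}{n}=
\begin{cases}F_n^\mu(\alpha)/(1-\alpha)&\text{if }\alpha\ne1,\\ H(Z_1^n)/n&\text{if }\alpha=1,\end{cases}
$$
where $H$ denotes Shannon entropy. Its limit, if there is one, is the {\em R\'enyi entropy rate} $H_\alpha(Z)$. Subadditivity gives convergence at two orders: $f_n(1)$ tends to the Shannon entropy rate $H(\mu)$, and $f_n(0)$ tends to the topological entropy of the support. Wu, Li, Xu and Han~\cite{wu} list convergence for general ergodic processes as an open problem. It is part of the following one.

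\begin{prob}\label{problem}
Does $H_\alpha(Z)$ exist for every stationary ergodic process $Z$? Which functions $\alpha\mapsto H_\alpha(Z)$ occur, and how do they depend on the isomorphism class of $Z$?
\end{prob}

The rate is well understood under strong assumptions on the memory of $Z$. For Markov chains it is given by a Perron eigenvalue~\cite{rac}. For weakly $\psi$-mixing processes it exists for $\alpha\ge1$ and tends to $H(\mu)$ as $\alpha\downarrow1$~\cite{hv}. For uniformly bounded, exponentially forgetting processes, it exists and admits quantitative approximations~\cite{wu}. In the general case, \cite{wu} constructs a binary ergodic process with $H(\mu)>0$ and $H_\alpha(Z)=0$ for all $\alpha>1$. Earlier, Takens and Verbitskiy~\cite{tv1,tv2} showed that, in an ergodic system of entropy $h>0$, the supremum of the rates over all finite partitions is $\infty$ for $\alpha<1$ and $h$ for $\alpha\ge1$.

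Related inverse problems have been solved in other settings. Barral~\cite{ba} characterized the $L^q$-spectra of measures on $\mathbb R^d$. His conditions correspond to Conditions $(i)$--$(iii)$ below, but his measures are not required to be invariant. Kucherenko and Quas~\cite{kq} constructed continuous potentials with a prescribed pressure function on a half-line; see Hou, Lin and Tian~\cite{hlt} for recent work in that direction.

This paper solves Problem~\ref{problem}. Our main result, Theorem~\ref{main}, gives a necessary and sufficient condition for a set of functions to be the set of limit points of $\{f_n\}$. It also shows that every such set occurs in every aperiodic ergodic isomorphism class of the right entropy $h<\log|A|$, which strengthens Krieger's generator theorem~\cite{kr}. In particular, the orders at which the rate exists can form any closed set containing $0$ and $1$. Moreover, every such class contains a process in which all words of positive probability and length $n$ have probability $e^{-nh+o(n)}$.

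The proof uses several known ideas. Building a convex function from its supporting lines is as in~\cite{ba,kq}, and the use of potentials that are constant on disjoint subshifts comes from~\cite{kq}. Painting codewords on towers is the classical route to Krieger's theorem. Treating approximate isomorphism as an open condition on joinings is due to Burton and Rothstein~\cite{br}. The additional work is to control word probabilities at {\em every} length, including the lengths between consecutive stages of the construction. Because of the negative orders, this control has to be two-sided.

Section~\ref{sec2} states the main theorem, proves necessity and derives the consequences. Section~\ref{sec3} proves sufficiency. After the preliminaries in Section~\ref{prelim}, one stage of the construction is described in Section~\ref{constr} and analyzed in Section~\ref{props}. We pass to the limit in Section~\ref{limit}.

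\section{R\'enyi Entropy Rate of Stationary Processes: The Admissible Functions}\label{sec2}

For $f:\mathbb R\to[0,\infty]$, write $F(\alpha)\triangleq(1-\alpha)f(\alpha)$. We call $f$ {\em admissible} if it satisfies three conditions:
\begin{enumerate}
\item[$(i)$] {\em monotonicity}: $f$ is nonincreasing and $f(0)\le\log|A|$;
\item[$(ii)$] {\em convexity}: $F$ is convex;
\item[$(iii)$] {\em subhomogeneity}: $F(t\alpha)\le tF(\alpha)$ for all $\alpha\in\mathbb R$ and $t\ge1$.
\end{enumerate}
Let $\cF$ be the set of admissible functions, with the topology of pointwise convergence. It is closed in $[0,\infty]^{\mathbb R}$, hence compact. By $(i)$ and $(iii)$, an admissible function is either finite everywhere or infinite exactly on $(-\infty,0)$. It is therefore continuous outside $\{0,1\}$ and determined by its values on $\mathbb Q$. So $\cF$ is metrizable, and convergence in $\cF$ can be tested on $\mathbb Q$. For $0\le h\le h_0\le\log|A|$, let
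$$
\cF(h_0,h)\triangleq\{f\in\cF: f(0)=h_0,\ f(1)=h\}.
$$

\begin{example}
A {\em polygon} is a finite set $V$ of pairs $(s,u)$ with $0\le s\le h_0$ and $s\le u<\infty$, which contains $(h,h)$ and some pair $(h_0,u_*)$. Put
$$
\Phi_V(\alpha)\triangleq\max_{(s,u)\in V}(s-\alpha u),\qquad f_V(\alpha)\triangleq\frac{\Phi_V(\alpha)}{1-\alpha},\qquad f_V(1)\triangleq h .
$$
The function $\Phi_V$ is convex, vanishes at $1$ and has the subgradient $-h$ there. It satisfies $(iii)$ because every $s$ is nonnegative. Hence $f_V\in\cF(h_0,h)$.
\end{example}

\begin{de}
The {\em limit set} of a stationary process is the set of pointwise limits of subsequences of $\{f_n\}$. For $f,f'\in\cF$, write $f\preceq f'$ if $f=f'$ on $[0,\infty)$ and $f\le f'$ on $(-\infty,0)$. A closed set $\cC\subset\cF$ is {\em upward connected} if, for every ordered partition $(\cC_1,\cC_2)$ of $\cC$ into nonempty closed sets, there are $f\in\cC_1$ and $f'\in\cC_2$ with $f\preceq f'$.
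\end{de}

Every closed connected set, and in particular every singleton, is upward connected. By a {\em system} we mean an invertible measure-preserving transformation of a standard probability space.

\begin{thm}\label{main}
Let $0\le h<\log|A|$, and let $\cC$ be a set of functions from $\mathbb R$ to $[0,\infty]$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cC$ is the limit set of a stationary process over $A$ with Shannon entropy rate $h$;
\item[(b)] $\cC$ is a nonempty, closed, upward connected subset of $\cF(h_0,h)$ for some $h_0$;
\item[(c)] every aperiodic ergodic system of entropy $h$ is isomorphic to a stationary process over $A$ whose limit set is $\cC$.
\end{enumerate}
\end{thm}

The excluded value $h=\log|A|$ is attained only by the uniform i.i.d.\ process, for which $f_n\equiv\log|A|$. Clearly (c) implies (a).

\begin{rem}
A limit set need not be connected. Take $h_0=h>0$, and consider the functions $f_V$ with $V=\{(h,h),(h,h+a),(0,h+a+c)\}$, where $0\le a\le1$ and $c\in\{1,2\}$. They form two disjoint arcs whose union is upward connected.
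\end{rem}

\subsection{Necessity of the Conditions}

\noindent\textbf{Proof that (a) implies (b):}
Each $f_n$ is admissible. Indeed, $(i)$ is the monotonicity of power means, $(ii)$ is H\"older's inequality, and $(iii)$ follows from $\sum x_i^t\le(\sum x_i)^t$. Since $f_n(0)$ and $f_n(1)$ converge, $\cC$ is a nonempty closed subset of some $\cF(h_0,h)$.

Writing $\mu(wa)=\mu(w)\mu(a|w)$ and summing first over the letter $a$, we obtain
$$
H_\alpha(Z_1^n)\le H_\alpha(Z_1^{n+1})\quad(\alpha\in\mathbb R),\qquad
H_\alpha(Z_1^{n+1})\le H_\alpha(Z_1^n)+\log|A|\quad(\alpha\ge0).
$$
So every limit point $(f,f')$ of the pairs $(f_n,f_{n+1})$ satisfies $f\preceq f'$. Given a partition $(\cC_1,\cC_2)$, take disjoint closed neighborhoods of its parts. The sequence $\{f_n\}$ eventually stays in their union and passes from the first to the second infinitely often. A limit point of these passages is the required pair. \qed
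\medskip

Sets satisfying (b) can be traced by polygons.

\begin{lem}\label{chain}
The functions $f_V$ are dense in $\cF(h_0,h)$. If $\cC$ satisfies (b), then there are polygons $V_0,V_1,\ldots$ such that $\cC$ is the set of limit points of $\{f_{V_j}\}$, and every limit point $(f,f')$ of $\{(f_{V_j},f_{V_{j+1}})\}$ satisfies $f\preceq f'$.
\end{lem}

\begin{proof}
Let $f\in\cF(h_0,h)$. Let $s-\alpha u$ be a supporting line of $F$ at a point $a\neq0$ where $F$ is finite. Evaluating at $0$ and $1$ gives $s\le h_0$ and $s\le u$. Also $s-2au\le F(2a)\le2(s-au)$, so $s\ge0$. By $(i)$, the line $h-\alpha h$ lies below $F$. Form a polygon from $(h,h)$, supporting lines at the first $j$ rational points $a$ as above, and a pair $(h_0,u_*)$. If $F$ is finite everywhere, take this last pair from a supporting line at $0$; otherwise take $u_*=h_0+j$. As $j\to\infty$, the resulting functions converge to $f$ on $\mathbb Q$.

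Now fix a metric on $\cF$ and $\epl>0$. Allow a step from $f$ to $f'$ within $\cC$ if their distance is less than $\epl$ or if $f\preceq f'$. The points reachable from a given point form an open and closed subset of $\cC$. By upward connectedness this subset is all of $\cC$. Concatenate finite chains that visit $\epl$-nets of $\cC$, for $\epl=1,1/2,1/3,\ldots$, and replace the $j$-th term by some $f_{V_j}$ within distance $2^{-j}$.
\end{proof}

\subsection{Existence and Continuity of $H_\alpha(Z)$}

Applying Theorem~\ref{main} to singletons gives the following characterization.

\begin{co}\label{rates}
A function $f:\mathbb R\to[0,\infty]$ equals $\alpha\mapsto H_\alpha(Z)$ for some stationary ergodic process $Z$ over $A$ if and only if either $f$ is admissible and $f(1)<\log|A|$, or $f\equiv\log|A|$.
\end{co}

For instance, let $0\le a\le h\le b\le\log|A|$ with $h<\log|A|$. Then the rate can equal $b$ for all $\alpha<1$, $h$ at $\alpha=1$, and $a$ for all $\alpha>1$. The case $a=0<h$ recovers the discontinuity found in~\cite{wu}. The next corollary answers the existence question.

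\begin{co}\label{nonexist}
\begin{enumerate}
\item[(1)] Let $0<h<\log|A|$. There is a process over $A$, isomorphic to a Bernoulli shift of entropy $h$, for which
$$
\Big(\liminf_n f_n(\alpha),\ \limsup_n f_n(\alpha)\Big)=
\begin{cases}(\log|A|,\ \infty)&\text{if }\alpha<0,\\ (h,\ \log|A|)&\text{if }0<\alpha<1,\\ (0,\ h)&\text{if }\alpha>1.\end{cases}
$$
\item[(2)] A set $S\subset\mathbb R$ is the set of orders at which the rate of some stationary ergodic process over $A$ exists in $[0,\infty]$ if and only if $S$ is closed and contains $0$ and $1$.
\end{enumerate}
\end{co}

\begin{proof}
(1) Take $\cC=\cF(\log|A|,h)$. Its finite-valued members form a convex set, which is dense by Lemma~\ref{chain}, so $\cC$ is connected. One member equals $\log|A|$ for $\alpha<1$ and $0$ for $\alpha>1$. Another equals $\infty$ for $\alpha<0$ and $h$ for $\alpha>0$. These two attain the extreme values allowed by $(i)$.

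(2) The rate exists exactly where all members of the limit set agree. They agree at $0$ and $1$ and are continuous elsewhere, which proves necessity. Conversely, let $F(\alpha)=\log\sum_a\pi_a^\alpha$ for a positive nonuniform probability vector $\pi$ on $A$. Then $F''>0$. Also $F-\alpha F'>0$, since this is the entropy of the vector proportional to $\pi^\alpha$. By summing small bump functions, choose a smooth $\varphi\ge0$ with zero set $S$ such that $|\varphi''|<F''$ and $|\varphi-\alpha\varphi'|<F-\alpha F'$. For $0\le t\le1$, the function $F+t\varphi$ satisfies $(ii)$ and $(iii)$. Since $\varphi(0)=\varphi(1)=\varphi'(1)=0$, the functions $(F+t\varphi)/(1-\alpha)$ form a segment in $\cF(\log|A|,H(\pi))$. Take this segment as $\cC$.
\end{proof}

At the other extreme, constant functions give a uniform form of the Shannon--McMillan--Breiman (SMB) theorem.

\begin{co}
Every aperiodic ergodic system of entropy $h<\log|A|$ is isomorphic to a process over $A$ whose distribution satisfies
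$$
\lim_{n\to\infty}\ \max_{w\in A^n:\ \mu(w)>0}\Big|-\frac1n\log\mu(w)-h\Big|=0 .
$$
\end{co}

\begin{proof}
Let $\cC$ consist of the constant function $h$. For each fixed $\alpha$, we have $\frac\alpha n\log\mu(w)\le F_n^\mu(\alpha)=(1-\alpha)h+o(1)$ uniformly in $w$. Let $\alpha\to\infty$ and $\alpha\to-\infty$.
\end{proof}

\section{Ergodic Processes with a Prescribed Limit Set: Proof of Sufficiency}\label{sec3}

In this section we prove that (b) implies (c). Fix $h$ and $h_0$. By Krieger's theorem~\cite{kr}, an ergodic system of finite entropy has a finite generator. So the given system may be taken to be an aperiodic ergodic process $\xi$ over a finite alphabet $B$, with distribution $\omega$ and $H(\omega)=h$. The shift is denoted by $\sigma$.

\subsection{Renewal Shifts and Random Coding}\label{prelim}

\noindent{\em A. Renewal Shifts and Potentials}
\medskip

For a subshift $X\subset A^{\mathbb Z}$, let $L(X)$ be the set of its words and $L_n(X)$ the set of those of length $n$. Its topological entropy is $\htop(X)=\inf_n\frac1n\log|L_n(X)|$.

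A finite set $\cG$ of nonempty words generates the {\em renewal shift} $X=\langle\cG\rangle$, which consists of all bi-infinite concatenations of words of $\cG$. Finite concatenations are called {\em loops}. If $t\ge0$ and $\sum_{w\in\cG}e^{-t|w|}\le1$, induction shows that there are at most $e^{tn}$ loops of length $n$, so $\htop(X)\le t$. If all words of $\cG$ have the same length $r$, then $\htop(X)=\frac1r\log|\cG|$. In that case, concatenating independent uniform elements of $\cG$ with a uniformly random start gives an ergodic process of this entropy, the {\em concatenated-block process} of $\cG$~\cite{sh}.

We call $X=\langle\cG\rangle$ {\em aperiodic} if the lengths in $\cG$ have greatest common divisor $1$. There is then an integer $g\geq1$ such that loops of every length at least $g$ exist, and every $w\in L(X)$ can be {\em padded} to a loop $\overline w$ by adding exactly $g$ letters on each side. We fix one padding for each word.

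\begin{lem}\label{branch}
If $X$ is an aperiodic renewal shift with $\htop(X)>0$, then there are $p,q\in L(X)$ with the following property. In any word of $L(X)$ that begins with $p$ (resp.\ ends with $q$), the first (resp.\ last) letter can be replaced by a different letter without leaving $L(X)$.
\end{lem}

\begin{proof}
The follower set $\{v:xv\in L(X)\}$ of a word $x\in L(X)$ is determined by the positions within generators at which $x$ can end. Hence there are finitely many follower sets. Choose $x$ whose follower set is minimal under inclusion. Every word of $L(X)$ ending with $x$ then has the same follower set. By padding and positive entropy, this set contains two different words of equal length, and hence two words $vc$ and $vc'$ with distinct last letters. Take $q=xvc$. The choice of $p$ is symmetric.
\end{proof}

A {\em potential} of range $R$ is a function $\psi:A^R\to[0,\infty)$, which we also regard as a function on $A^{\mathbb Z}$. For a word $w$, let $\psi[w]$ be the sum of $\psi$ over all windows of length $R$ in $w$. We will often use the fact that $\psi[vw]-\psi[v]-\psi[w]$ is bounded. Define the {\em pressure} by
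$$
Q_n(X,\psi,\alpha)\triangleq\sum_{w\in L_n(X)}e^{-\alpha\psi[w]},\qquad P_{X,\psi}(\alpha)\triangleq\lim_{n\to\infty}\frac1n\log Q_n(X,\psi,\alpha).
$$
The convergence is uniform for bounded $\alpha$, because the functions involved have a common Lipschitz constant. By Jensen's inequality, any probability vector $\kappa$ and real numbers $x_w$ satisfy
\begin{equation}\label{jensen}
H(\kappa)+\sum_w\kappa(w)x_w\le\log\sum_we^{x_w}.
\end{equation}
The variational principle~\cite{wa} states that $P_{X,\psi}(\alpha)$ is the supremum of $H(\kappa)-\alpha\int\psi\,d\kappa$ over invariant probability measures $\kappa$ on $X$. An entropy rate is at most $1/R$ times the $R$-block entropy, so (\ref{jensen}) gives
\begin{equation}\label{oneblock}
P_{X,\psi}(\alpha)\le\frac1R\log\sum_{w\in L_R(X)}e^{-\alpha R\psi(w)} .
\end{equation}

The next lemma is a form of Bowen's Gibbs estimate~\cite{bo}. The symbol $\asymp$ denotes equality up to a factor that is bounded above and below in terms of $\cG$ and $\psi$.

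\begin{lem}\label{gibbs}
Let $X=\langle\cG\rangle$ be aperiodic. Draw a loop $w$ of length $n\geq g$ with probability proportional to $e^{-\psi[w]}$. The probability that it shows a given word $v$ at a given position is either $0$ or $\asymp\exp(-\psi[v]-P_{X,\psi}(1)|v|)$.
\end{lem}

\begin{proof}
Write $Q_n=Q_n(X,\psi,1)$ and $P=P_{X,\psi}(1)$. Splitting words gives $Q_{a+b}\le CQ_aQ_b$, and padding gives $Q_aQ_b\le CQ_{a+b+2g}\le C'Q_{a+b}$. By Fekete's lemma, $Q_n\asymp e^{Pn}$. By padding, the total weight of the loops of length $n$ is also $\asymp e^{Pn}$ whenever such loops exist. The upper bound follows by summing over the letters on both sides of $v$.

For the lower bound, write a loop that shows $v$ as a product $w_1w_2w_3$ of loops, where $w_2$ covers $v$ and $|w_2|\le|v|+C$. Then sum over all replacements of $w_1$ and $w_3$ by loops of the same lengths.
\end{proof}

\noindent{\em B. Joinings and Models}
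\medskip

A {\em joining} is the distribution $\lambda$ of a stationary process $(\xi,Z)$ over $B\times A$ with first marginal $\omega$. Joinings form a compact set in the weak topology. We call $\lambda$ {\em $\epl$-invertible} if there are functions $\phi$ and $\chi$ of finitely many coordinates such that
\begin{equation}\label{invert}
\lambda\{Z_0\ne\phi(\xi)\}+\lambda\{\xi_0\ne\chi(Z)\}<\epl .
\end{equation}
For fixed $\phi$ and $\chi$, the left-hand side is continuous in $\lambda$.

\begin{de}
Let $V$ be a polygon and $\delta>0$. A {\em $(V,\delta)$-model} consists of an aperiodic renewal shift $X$, a potential $\psi$, and an ergodic joining $\lambda$ whose second marginal $\mu$ is carried by $X$, such that:
\begin{enumerate}
\item[(M1)] $\htop(X)<h_0+\delta$, and either $\htop(X)>h_0$ or $X=A^{\mathbb Z}$;
\item[(M2)] for some $C_0$, we have $C_0^{-1}e^{-\delta|w|}\le\mu(w)e^{\psi[w]}\le C_0e^{\delta|w|}$ for all $w\in L(X)$;
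\item[(M3)] $H(\mu)>h$ and $\int\psi\,d\mu<h+\delta$;
\item[(M4)] for each $(s,u)\in V$, some ergodic measure $\kappa$ on $X$ has $H(\kappa)>\max\{s-\delta,0\}$ and $\int|\psi-u|\,d\kappa<\delta$.
\end{enumerate}
\end{de}

The following lemma makes the joining almost an isomorphism while keeping an upper bound on word probabilities at all lengths. It is essential that $C_1$ depends only on the model.

\begin{lem}\label{coding}
Let $(X,\psi,\lambda)$ be a $(V,\delta)$-model. There is a constant $C_1$ such that, for every $\epl>0$, every neighborhood of $\lambda$ contains an ergodic $\epl$-invertible joining whose second marginal $\nu$ has the following properties:
\begin{enumerate}
\item[(1)] $\nu$ is carried by $\langle\cG_0\rangle$, where $\cG_0$ is a finite set of loops of $X$ with $\sum_{w\in\cG_0}e^{-(h+\epl)|w|}<1$;
\item[(2)] $\nu(w)\le C_1e^{-\psi[w]+2\delta|w|}$ for all words $w$;
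\item[(3)] for some $C_2$, any assignment of letters to $j$ disjoint intervals of total length $n$ has $\nu$-probability at most $C_2^{\,j}e^{-(h-\epl)n}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the neighborhood is defined by the distribution of $r$-blocks for some $r$. Let $\theta>0$ be small and $\gamma=\theta^2$. In particular, we require $h+3\gamma<H(\mu)$, $2\theta\log|A|<H(\mu)$ and $12\theta<\delta$. Let $m$ be large, and put
$$
d=\lfloor\theta m\rfloor,\qquad T=m+d+4g,\qquad J=\lceil e^{m(h+2\gamma)}\rceil .
$$
In this proof, $o(1)$ refers to $m\to\infty$.
\smallskip

\noindent{\em The codebook.}
By the SMB theorem, at most $e^{m(h+\gamma)}$ values of $\xi_1^m$ carry probability $1-o(1)$. Since $\omega$ is nonatomic, each of these cylinders can be cut into {\em cells} of measure $1/J$ and a remainder of smaller measure. This gives $(1-o(1))J$ cells. Let $b(a)$ be the value of $\xi_1^m$ on the cell $a$. Independently for each $a$, draw a codeword $W_a$ from $\lambda(Z_1^m\in\cdot\mid\xi\in a)$. Then
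\begin{equation}\label{mean}
\sum_{a:\,b(a)=b}\Pr\{W_a=w\}\le J\,\lambda\{\xi_1^m=b,\ Z_1^m=w\}.
\end{equation}
Call $a$ {\em valid} if all of the following hold:
\begin{itemize}
\item the empirical $r$-block distribution of $(b(a),W_a)$ is within $\theta$ of that of $\lambda$ in total variation;
\item $\mu(W_a)\le e^{-m(h+3\gamma)}$;
\item $\psi[v]\le(h+\delta)|v|+\gamma m$ for every subword $v$ of $W_a$;
\item $W_a$ has no period of size at most $2d$.
\end{itemize}
At most $2d|A|^{2d}$ words violate the last condition. So (\ref{mean}), (M3), the ergodic theorem and the SMB theorem show that, with probability $1-o(1)$, there are $(1-o(1))J$ valid cells.

Fix a word $v$ and a position. The number of cells whose codeword shows $v$ there is a sum of independent indicators, with mean at most $J\mu(v)$. By the exponential Markov inequality, it exceeds $2J\mu(v)+m^2$ with probability at most $e^{-m^2}$. Thus, with probability $1-o(1)$, none of these counts exceeds its bound. If $v$ occurs in a valid codeword, then $m^2/J\le e^{-m(h+\gamma)}\le e^{-\psi[v]+\delta|v|}$. Hence
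\begin{equation}\label{count}
\#\{a\text{ valid}: W_a\text{ shows $v$ at a given position}\}\le(2C_0+1)Je^{-\psi[v]+\delta|v|}.
\end{equation}
Moreover, no word is the codeword of more than $2m^2$ valid cells.
\smallskip

\noindent{\em The process.}
The set $S=\{\omega(\xi_1^m\mid\xi_{-\infty}^0)\le e^{-m(h-\gamma)}\}$ has measure $1-o(1)$, by the ergodic theorem applied to $-\log\omega(\xi_1\mid\xi_{-\infty}^0)$. We use the following form of Alpern's lemma~\cite{alp}: in an aperiodic ergodic system, for every $T$ and every finite partition, there is a set $E$ of positive measure that is independent of the partition and whose return times lie in $\{T,T+1\}$. Apply it to the partition generated by the cells and $S$.

There is a {\em block} at each time $t$ with $\sigma^t\xi\in E$. If $\sigma^t\xi\in a\cap S$ for a valid cell $a$, the block uses $a$ and is called {\em faithful}. Otherwise it uses an independent uniformly chosen valid cell. Write the codeword of the cell used on $[t+1,t+m]$, and pad it. Fill each remaining gap with a padded {\em spacer}, which is an independent sample from $\mu$ of length $d$ or $d+1$. Call the result $Z$.

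The pair $(\xi,Z)$ is a factor of the product of $\xi$ and an i.i.d.\ process, so it is ergodic. By the independence property of $E$, a block is faithful with probability $1-o(1)$. Faithful codewords therefore cover a fraction at least $1-\theta-o(1)$ of the sites. For small $\theta$, the joining lies in the given neighborhood, and $Z_0$ agrees with a function of finitely many coordinates of $\xi$ with probability at least $1-2\theta$. Let $\cG_0$ consist of all padded valid codewords followed by a padded spacer. It has at most $2J|A|^{d+1}<e^{(h+\epl)m}$ elements, which proves (1).
\smallskip

\noindent{\em Decoding.}
To estimate $\xi_0$, look for a window of length $m$ that contains $0$ and a valid cell $a$ such that $Z$ shows $W_a$ in that window. If this pair is unique, output the corresponding letter of $b(a)$. We bound the error probability averaged over the codebook.

Outside an event of probability $\theta+o(1)$, the site $0$ lies in the codeword of a faithful block whose two neighbors are faithful. An error then requires a second pair. For each of the $m$ windows, call a cell {\em near} if it is the cell of one of these blocks whose codeword meets the window.

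Condition on $\xi$, the spacers and the codewords of the near cells. The other codewords remain independent. By (\ref{mean}), the probability that one of them is valid and matches the window is at most $Je^{-m(h+3\gamma)}=o(1/m)$.

Suppose instead that the matching cell is near. If the window contains a whole spacer, then that spacer is a subword of one of the three codewords. This has probability $o(1)$, because there are at most $3m$ such subwords of its length, and the spacer is an independent sample whose $\mu$-measure is below $m^{-2}$ with probability $1-o(1)$. If the window contains no whole spacer, then it meets only the central codeword and is displaced from it by at most $2d$. A second match would give that codeword a period of size at most $2d$, contrary to validity.

The averaged error is thus at most $\theta+o(1)$. By Markov's inequality, we can fix a codebook that has all the preceding properties and error at most $3\theta$. The joining is $\epl$-invertible if $5\theta<\epl$.
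\smallskip

\noindent{\em The upper bounds.}
The event $\{\sigma^t\xi\in S,\ \xi_{t+1}^{t+m}=b\}$ is determined by $\xi_{-\infty}^{t+m}$, and its conditional probability given $\xi_{-\infty}^t$ is at most $e^{-m(h-\gamma)}$. Sum over which blocks are faithful, and condition successively. The probability that there are blocks at $j$ given times, using $j$ given cells, is then at most
\begin{equation}\label{multi}
\big(e^{-m(h-\gamma)}+2/J\big)^j\le\big(e^{4\gamma m}/J\big)^j .
\end{equation}
Hence $j$ given codewords occur as blocks at given times with probability at most $e^{-jm(h-3\gamma)}$. An interval of length $n$ contains at least $n/(T+1)-2$ whole codewords, and their positions can be chosen in at most $3m2^{n/m}$ ways. This proves (3) for small $\theta$ and large $m$. (For $h=0$ there is nothing to prove.)

For (2), first let $n=|w|>d$. The window $[1,n]$ meets $j\le n/m+2\le3n/(\theta m)$ codewords. Sum over the $O(m2^{n/m})$ arrangements of blocks. Use (\ref{count}) and (\ref{multi}) for the codewords, and (M2) for the spacers. This gives
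$$
\nu(w)\le\exp\big(-\psi[w]+(\delta+12\theta+o(1))n\big)\le e^{-\psi[w]+2\delta n}.
$$
Now let $n\le d$. For some block at a time $t$ with $|t|\le2m$, the window meets no other codeword and at most one spacer, which is adjacent to this block. For fixed $t$, there is a block at $t$ with probability at most $1/m$. Given this, each cell is used with probability at most $3/J$, by the independence property of $E$. Apply (\ref{count}) to the part of $w$ in the codeword, and (M2) to its part in the $d$ spacer letters nearest to the block. These two parts omit at most $4g+1$ letters of $w$. Summing over $t$ gives $\nu(w)\le C_1e^{-\psi[w]+\delta n}$, where $C_1\ge1$ depends only on $C_0$, $g$ and $\psi$.
\end{proof}

\subsection{Construction of the Next Model}\label{constr}

We are given a $(V,\delta)$-model $(X,\psi,\lambda)$ with $X=\langle\cG\rangle$, a polygon $V'$, a number $0<\delta'\le\delta$, and an open neighborhood $\cU$ of $\lambda$. If $h_0=\log|A|$, then $X=A^{\mathbb Z}$ and we take $\cG=A$. Fix a pair $(h_0,u_*)\in V'$. Let $U$ be an upper bound for $1$, $\delta$, $\log|A|$, $\psi$, and all second coordinates in $V\cup V'$.

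The new process will follow a new potential on long stretches, which are separated by occasional {\em buffers} that follow the old potential. The buffers keep the old lower bounds on probabilities valid up to a specified length $n_0$.
\medskip

\textbf{Step 1:} Choose an integer $k\ge10U/\delta'$ so large that $\beta\triangleq1/(2k+1)$ satisfies $(1-\beta)\lambda+\beta(\omega\times\mu)\in\cU$. Choose
$$
0<\epl<\min\{\delta'/10,\ \beta(H(\mu)-h)\}.
$$
Let $N$ be any integer so large that $e^{\delta N}\ge2C_1+3C_0/\beta$, that $\delta N$ exceeds $U$ times the range of $\psi$, and that
\begin{equation}\label{oldQ}
Q_n(X,\psi,\alpha)\le e^{n(P_{X,\psi}(\alpha)+\delta)}\qquad(n\ge N,\ |\alpha|\le1/\delta).
\end{equation}
Take a joining $\tilde\lambda$ from Lemma~\ref{coding}, with second marginal $\nu$, and put $Y_0\triangleq\langle\cG_0\rangle$. We choose $\tilde\lambda$ so close to $\lambda$ that
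$$
\hat\lambda\triangleq(1-\beta)\tilde\lambda+\beta(\omega\times\mu)\in\cU,
$$
and that $\hat\mu\triangleq(1-\beta)\nu+\beta\mu$ satisfies $e^{-\delta}<\hat\mu(w)/\mu(w)<e^\delta$ for all $w\in L(X)$ with $|w|\le N$.
\medskip

\textbf{Step 2:} List the disjoint union of $V$ and $V'$ as $(s_i,u_i)$, $1\le i\le I$. Call $i$ {\em old} if it comes from $V$ and {\em new} if it comes from $V'$. We choose renewal shifts $Y_i=\langle\cG_i\rangle\subset X$ such that $Y_0,\ldots,Y_I$ are pairwise disjoint and, for $i\geq1$,
\begin{gather}
0<\htop(Y_i)<\min\{s_i+\epl,\ \htop(X)\},\label{Y1}\\
\htop(Y_i)>s_i-\epl\qquad\text{if $i$ is new},\label{Y2}\\
\htop(Y_i)>s_i-\delta,\quad\limsup_{n\to\infty}\max_{w\in L_n(Y_i)}\frac{|\psi-u_i|[w]}{n}<\delta\qquad\text{if $i$ is old}.\label{Y3}
\end{gather}
If $h_0<\log|A|$, so that $\htop(X)>h_0$, we also require $\htop(Y_i)>h_0$ for the new index of $(h_0,u_*)$.

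These shifts are chosen in turn. Pick a number $t_i$ that satisfies the strict inequalities required of $\htop(Y_i)$. For old $i$, also take $t_i<H(\kappa)$, with $\kappa$ from (M4). The shifts $Y_0,\ldots,Y_{i-1}$ have smaller entropy than $X$; for $Y_0$ this holds because $h+\epl<H(\mu)$. So some loop $z_i$ of $X$ occurs in none of them. For large $r$, choose $\lfloor e^{rt_i}\rfloor$ words $w\in L_r(X)$, and let $\cG_i$ consist of the loops $z_i\overline w$. For old $i$, the ergodic and SMB theorems for $\kappa$ allow us to choose the words with $|\psi-u_i|[w]\le\delta_1r$, where $\delta_1<\delta$ is fixed. All the requirements hold once $r$ is large.
\medskip

\textbf{Step 3:} Take $p$ and $q$ from Lemma~\ref{branch}. We choose an aperiodic renewal shift $Y$, generated by loops of $X$, such that
$$
Y\supset Y_0\cup\cdots\cup Y_I,\qquad p,q\in L(Y),\qquad\htop(Y)\le h_0+\epl .
$$
If $h_0=\log|A|$, let $Y=\langle A\rangle$. Otherwise, take as generators all $j$-fold concatenations from each single $\cG_i$, together with two long loops of consecutive lengths that contain $p$ and $q$. Each $\cG_i$ satisfies $\sum_{w\in\cG_i}e^{-(h_0+\epl)|w|}<1$, so the new generators do too when $j$ and the two lengths are large. Let $g_Y$ be the padding constant of $Y$.

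For large $R$, the sets $L_R(Y_i)$ are pairwise disjoint. Define a potential of range $R$ by
$$
\psi'\triangleq h\ \text{ on }L_R(Y_0),\qquad\psi'\triangleq u_i\ \text{ on }L_R(Y_i)\ \ (i\ge1),\qquad\psi'\triangleq u_*\ \text{ elsewhere}.
$$
Split the sum in (\ref{oneblock}) into these $I+2$ parts. By (M1) and (\ref{Y1}), for large $R$ we obtain
\begin{equation}\label{newP}
P_{X,\psi'}\le\max\{\Phi_V,\Phi_{V'}\}+\delta\quad\text{on }\mathbb R,
\end{equation}
and likewise $P_{Y,\psi'}(1)\le2\epl$. Lemma~\ref{coding}(3) gives $P_{Y,\psi'}(1)\ge\htop(Y_0)-h\ge-\epl$. Summing (M2) over $L_n(X)$ bounds $P_{X,\psi}(1)$. Thus
\begin{equation}\label{Pone}
|P_{Y,\psi'}(1)|\le2\epl,\qquad|P_{X,\psi}(1)|\le\delta .
\end{equation}

\textbf{Step 4:} Let $z_0$ be a loop of $X$ that occurs in no $Y_i$. Put $c=|p|+|q|+4g_Y$, and let $z$ be a power of $z_0$ with $|z|\ge c+2|z_0|$. For a large integer $\ell$, set
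$$
K\triangleq5g+5|z|,\qquad n_0\triangleq\ell-K,\qquad M\triangleq k\ell+1 .
$$
From now on, $C$ denotes constants that are independent of $\ell$, and $o(1)$ refers to $\ell\to\infty$.

For new $i$ and $y\in L_{n_0+1-c}(Y_i)$, form $\overline p\,\overline y\,\overline q$ with padding in $Y$, and delete its first and last $g_Y$ letters. The result is a {\em candidate of type $i$}. It lies in $L_{n_0+1}(Y)$, begins with $p$ and ends with $q$. It does not contain $z$, since $y$ does not contain $z_0$.

Say that candidates $D$ and $D'$ {\em clash} if, for some $t$ with $|t|<K$ and $(D,0)\ne(D',t)$, we have $D_j=D'_{j+t}$ for all $K\le j\le n_0-K$. Each candidate is involved in at most $C$ clashes, and at most $C$ candidates clash with themselves. For large $\ell$, candidates of different types do not clash, because the $Y_i$ are disjoint. Since $\htop(Y_i)>0$, a greedy choice gives a clash-free family that has at least $C^{-1}e^{n_0\htop(Y_i)}$ members of each type $i$. Call its members {\em test words}.

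Let $\cB$, the set of {\em buffers}, consist of all words $zbz$ of length $\ell$ that contain no test word, where $b$ is a loop of $X$. A word $zbz$ of this form automatically belongs to $\cB$ if it has a copy of $z$ at distance at least $K$ from both ends. Indeed, every subword of length $n_0+1$ then contains that copy.
\medskip

\textbf{Step 5:} Let $(\xi,\tilde Z)$ have distribution $\tilde\lambda$. Independently, divide $\mathbb Z$ into frames by a stationary renewal process. With probability $1/2$ each, a frame is either a {\em main slot} of length $M$, or a {\em buffer slot} of length $\ell$ followed by a main slot. Each slot is independently {\em exceptional} with probability $1/\ell$, and {\em regular} otherwise. Fill the slots as follows, with all samples drawn independently.
\begin{itemize}
\item In a regular main slot, copy $\tilde Z$ on all but the first and last $g_Y$ sites, and pad the result to a loop of $Y$.
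\item In an exceptional main slot, draw a loop $w$ of $Y$ with probability proportional to $e^{-\psi'[w]}$.
\item In a regular buffer slot, write $z\overline{b_1}z\overline{b_2}z$, where $b_1$ and $b_2$ are samples from $\mu$ whose lengths differ by at most $1$, and the padding is in $X$.
\item In an exceptional buffer slot, draw $w\in\cB$ with probability proportional to $e^{-\psi[w]}$.
\end{itemize}
Call the resulting process $Z'$. Let $\lambda'$ be the distribution of $(\xi,Z')$, and let $\mu'$ be that of $Z'$. Let $X'$ be generated by the words $y$ and $by$, where $b\in\cB$ and $y$ is a loop of $Y$ of length $M$.
\medskip

Since $M$ and $M+\ell$ are coprime, $X'\subset X$ is an aperiodic renewal shift. It carries $\mu'$. For the same reason, the frames are described by an irreducible aperiodic finite Markov chain. Thus $\lambda'$ is a factor of the product of $\tilde\lambda$ and a mixing process, and is ergodic. Buffer slots have density $\beta+o(1)$, while exceptional slots and junctions have density $o(1)$. Therefore
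\begin{equation}\label{weak}
\lambda'\to\hat\lambda\quad\text{weakly as }\ell\to\infty .
\end{equation}

\subsection{Properties of $\mu'$}\label{props}

Write $\eta(\alpha)\triangleq6\delta(1+|\alpha|)$. The following proposition contains everything needed to iterate the construction.

\begin{pr}\label{step}
For all sufficiently large $\ell$, the triple $(X',\psi',\lambda')$ is a $(V',\delta')$-model with the following properties:
\begin{enumerate}
\item[(A)] $\lambda'\in\cU$, and $\lambda'$ is $\delta'$-invertible;
\item[(B)] $e^{-\delta}\mu(w)\le\mu'(w)\le e^\delta\mu(w)$ whenever $|w|\le N$;
\item[(C)] $P_{X',\psi'}\le\max\{\Phi_V,\Phi_{V'}\}+\delta$;
\item[(D)] for $n\ge N$ and $|\alpha|\le1/\delta$,
$$
\Phi_V-\eta\ \le\ F_n^{\mu'}\ \le\ \max\{P_{X,\psi},\Phi_V,\Phi_{V'}\}+\eta;
$$
\item[(E)] for $-1/\delta\le\alpha<0$,
$$
F_n^{\mu'}\le P_{X,\psi}+\eta\quad\text{if }N\le n\le n_0,\qquad F_n^{\mu'}\ge\Phi_{V'}-\eta\quad\text{if }n>n_0 .
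$$
\end{enumerate}
\end{pr}

The proof rests on two lemmas. The first shows that excluding the test words from the buffers removes no shorter word and does not spoil the Gibbs estimate.

\begin{lem}\label{buffer}
For large $\ell$, every $v\in L_{n_0}(X)$ occurs in some buffer. Moreover, the probability that an exceptional buffer slot shows a given word $v$ at a given position is either $0$ or within a factor $C$ of $\exp(-\psi[v]-P_{X,\psi}(1)|v|)$.
\end{lem}

\begin{proof}
Let $v\in L_{n_0}(X)$. Suppose first that $z\overline vz$ contains no test word. Extend it to $z\overline vzxz$ of length $\ell$, with $x$ a loop. A test word cannot contain the middle copy of $z$, and the part of the word from that copy onward is too short to contain one. So this word is a buffer.

Suppose next that $z\overline vz$ contains a test word $D$. Since $|D|>|v|$, the first or last letter of $D$ lies outside $v$. Take the shortest subword that covers both $v$ and $D$, and change that letter by Lemma~\ref{branch}. This gives $v'\in L(X)$, which still contains $v$. By the choice of $K$, there is a loop $x$ such that $z\overline{v'}zxz$ has length $\ell$. Any test word in this word would be displaced from the altered $D$ by less than $K$. As there are no clashes, it would be $D$ itself in the same position, which the changed letter rules out. So this word is a buffer too.

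For the second claim, it suffices to show that the buffers showing $v$ at the given position, if there are any, have total weight within a factor $C$ of
$$
\exp\big(-\psi[v]+P_{X,\psi}(1)(\ell-|v|)\big).
$$
The case of the empty word then gives the normalization. The upper bound is as in Lemma~\ref{gibbs}. For the lower bound, write one such buffer as $zw_1w_2w_3z$, where the $w_j$ are loops, $w_1$ and $w_3$ do not meet $v$, and $|w_2|\le|v|+C$. If $|w_1|$ and $|w_3|$ are at most $4K$, this single buffer has enough weight. Otherwise, replace $w_1$ and $w_3$ by arbitrary loops of the same lengths, requiring the longer one to have the form $xzx'$ with loops $x,x'$ whose lengths differ by at most $1$. This requirement costs only a constant factor. All the resulting words are buffers, by the last observation of Step~4.
\end{proof}

The second lemma estimates individual probabilities. Let $\Psi^-(w)$ and $\Psi^+(w)$ be the minimum and maximum of $\psi'[v_1]+\psi[v_2]+\psi'[v_3]$ over all decompositions $w=v_1v_2v_3$, where empty parts are allowed.

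\begin{lem}\label{words}
Let $N_1\ge N$ be sufficiently large, independently of $\ell$. Then, for all large $\ell$, every $w\in L_n(X')$ has $\mu'(w)>0$ and satisfies:
\begin{enumerate}
\item[(1)] $|\log\mu'(w)+\psi[w]|\le3\delta n$ if $N\le n\le N_1$;
\item[(2)] $-\log\mu'(w)\le\psi[w]+2\delta n$ if $N\le n\le n_0$;
\item[(3)] $|\log\mu'(w)+\psi'[w]|\le\delta'n$ if $n\ge M/2$;
\item[(4)] $\Psi^-(w)-2\delta n\le-\log\mu'(w)\le\Psi^+(w)+2\delta n$ if $n\ge N_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\beta\mu\le\hat\mu\le\nu+\mu$. So (1) follows from (M2), Lemma~\ref{coding}(2), the choice of $N$, and (\ref{weak}).

If $n\le\ell/4$, then with probability at least $\beta/3$ the window $[1,n]$ lies inside one of the $\mu$-samples of a regular buffer slot. Hence $\mu'(w)\ge\beta\mu(w)/3$. If $\ell/4\le n\le n_0$, then $w$ occurs in a buffer, and Lemma~\ref{buffer} and (\ref{Pone}) give $\mu'(w)\ge C^{-1}\ell^{-2}e^{-\psi[w]-\delta n}$. These two bounds prove (2).

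The {\em layout} $\Lambda$ records the positions and kinds (main or buffer) of the slots that meet $[1,n]$. It cuts $w$ into $\tau\le2n/M+3$ pieces. The buffer pieces have total length $n_b\le\ell(n/M+1)$. Let $\Psi_\Lambda(w)$ be the sum of $\psi[v]$ over the buffer pieces $v$ and of $\psi'[v]$ over the main pieces. We claim that
\begin{equation}\label{upper}
\Pr\{(Z')_1^n=w\mid\Lambda\}\le C^\tau\exp\big(-\Psi_\Lambda(w)+\delta n_b+2\epl n\big).
\end{equation}
To see this, condition also on which slots are exceptional. The regular main pieces are bounded jointly by Lemma~\ref{coding}(3). Apart from padding they must lie in $L(Y_0)$, so they satisfy $\psi'[v]\le h|v|+C$. The other pieces are independent of these and of each other. They are bounded by (M2), Lemma~\ref{gibbs}, Lemma~\ref{buffer} and (\ref{Pone}). This proves (\ref{upper}).

Conversely, an occurrence of $w$ in a concatenation of generators of $X'$ determines a layout $\Lambda$. With probability at least $(C\ell)^{-\tau-1}$, this layout occurs and all its slots are exceptional. For this $\Lambda$, Lemmas~\ref{gibbs} and~\ref{buffer} give
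\begin{equation}\label{lower}
\mu'(w)\ge(C\ell)^{-\tau-1}\exp\big(-\Psi_\Lambda(w)-\delta n_b-2\epl n\big)>0 .
\end{equation}
The first factor is $e^{-o(1)n}$, uniformly for $n\ge n_0$.

If $n\ge M/2$, then $n_b\le3n/k$ and $|\Psi_\Lambda(w)-\psi'[w]|\le Un_b+C\tau$. By (\ref{upper}) and (\ref{lower}), the left-hand side of (3) is at most $(6U/k+2\epl+o(1))n\le\delta'n$. This also proves (4) for these $n$.

If $n\le M/2$, the window meets at most one buffer slot and two main slots, so $\Psi^-(w)\le\Psi_\Lambda(w)\le\Psi^+(w)$. The first inequality of (4) follows from (\ref{upper}) when $N_1$ is large. The second follows from (2) for $n\le n_0$, and from (\ref{lower}) for $n>n_0$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{step}:}
Properties (A) and (B) follow from Step~1 and (\ref{weak}), since $\hat\lambda$ is $(\epl+2\beta)$-invertible and both $\mu$ and $\mu'$ vanish outside $L(X)$. Property (C) follows from (\ref{newP}) and $X'\subset X$.

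We next check that we have a model. For $1\le i\le I$, pad the words of $L_{M-2g_Y}(Y_i)$ to loops of $Y$, and let $\kappa_i$ be the concatenated-block process of these loops. It is an ergodic measure on $X'$. As $\ell\to\infty$,
\begin{equation}\label{witness}
H(\kappa_i)\to\htop(Y_i),\qquad\int|\psi'-u_i|\,d\kappa_i\to0 .
\end{equation}
For old $i$, (\ref{Y3}) also gives $\int|\psi-u_i|\,d\kappa_i<\delta$ for large $\ell$. The new indices give (M4). Counting generators gives
$$
\htop(X')\le h_0+\epl+U/k+o(1)<h_0+\delta'.
$$
If $h_0=\log|A|$, then $X'=A^{\mathbb Z}$. Otherwise some $\kappa_i$ has entropy greater than $h_0$. This proves (M1). Condition (M2) follows from Lemma~\ref{words}(3), because the finitely many shorter words have positive probability.

By (\ref{weak}), $\int\psi'\,d\mu'\le h+\beta U+o(1)<h+\delta'$. To bound $H(\mu')$ from below, condition on the frames and on which slots are exceptional. Each regular buffer slot contributes entropy at least $\ell H(\mu)-C$, independently of the other slots. By Lemma~\ref{coding}(3), any $j$ regular main slots together contribute at least $j((h-\epl)M-C)$. Hence
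$$
H(\mu')\ge\beta H(\mu)+(1-\beta)(h-\epl)-o(1)>h,
$$
which completes (M3).

We turn to (D). Let $|\alpha|\le1/\delta$. For $N\le n\le N_1$, the upper bound follows from Lemma~\ref{words}(1) and (\ref{oldQ}). For $n\ge N_1$, use Lemma~\ref{words}(4) and sum over the decompositions $w=v_1v_2v_3$. For either sign of $\alpha$, this gives
\begin{align*}
\sum_{w\in L_n(X')}\mu'(w)^\alpha
&\le e^{2\delta|\alpha|n}\sum_{j_1+j_2+j_3=n}Q_{j_1}(X,\psi',\alpha)\,Q_{j_2}(X,\psi,\alpha)\,Q_{j_3}(X,\psi',\alpha)\\
&\le C(n+1)^2\exp\Big(n\big(\max\{P_{X,\psi}(\alpha),P_{X,\psi'}(\alpha)\}+\delta+2\delta|\alpha|\big)\Big).
\end{align*}
For large $N_1$, the upper bound now follows from (\ref{newP}).

For the lower bound, let $i$ be old, and take $N_1$ so large that $\delta N_1\ge\delta N+2UR$. By Lemma~\ref{words}(1) and (4), every $w\in L_n(X')$ with $n\ge N$ satisfies
$$
|\log\mu'(w)+u_in|\le|\psi-u_i|[w]+|\psi'-u_i|[w]+4\delta n .
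$$
The $\kappa_i$-mean of the right-hand side is at most $6\delta n$. Apply (\ref{jensen}) to the $n$-block distribution of $\kappa_i$, with $x_w=\alpha\log\mu'(w)$. We obtain
\begin{equation}\label{lowerF}
F_n^{\mu'}(\alpha)\ge H(\kappa_i)-\alpha u_i-6\delta|\alpha|\ge s_i-\alpha u_i-\eta(\alpha).
\end{equation}
Maximizing over old $i$ completes (D).

It remains to prove (E), so let $-1/\delta\le\alpha<0$. The first inequality follows from Lemma~\ref{words}(2) and (\ref{oldQ}). For the second, fix a new index $i$. If $n\ge M/2$, then Lemma~\ref{words}(3) and (\ref{witness}) give (\ref{lowerF}) for this $i$, by the same argument.

For smaller $n$, consider the test words of type $i$ if $n=n_0+1$, and all words of $L_n(Y_i)$ if $\ell\le n\le M/2$. Such a word $w$ lies in $L(Y)$ and has length at most $M/2$, so it lies in $L(X')$. It does not contain $z$, and it is not a subword of any buffer. Since buffers begin and end with $z$, an occurrence of $w$ shares fewer than $|z|$ sites with a buffer slot. Thus every layout under which $w$ can occur has $n_b<|z|$ and $\Psi_\Lambda(w)\ge u_in-C$. By (\ref{upper}),
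$$
0<\mu'(w)\le Ce^{-(u_i-2\epl)n}.
$$
There are at least $C^{-1}e^{n(s_i-\epl)}$ such words. Since $\alpha<0$, it follows that
$$
F_n^{\mu'}(\alpha)\ge s_i-\alpha u_i-\delta(1+|\alpha|)
$$
for these $n$. Finally, $nF_n^{\mu'}(\alpha)$ is nondecreasing in $n$ for $\alpha<0$, and $\ell-n_0=K$ is fixed. So the same bound holds up to $o(1)$ for $n_0+1<n<\ell$. Maximizing over new $i$ proves (E). \qed

\subsection{The Limit Set of the Final Process}\label{limit}

\noindent\textbf{Proof that (b) implies (c) in Theorem~\ref{main}:}
Take polygons $V_j$ from Lemma~\ref{chain}, and write $\Phi_j=\Phi_{V_j}$. Let $X_0=A^{\mathbb Z}$ and $\psi_0\equiv\log|A|$, and let $\lambda_0$ be the product of $\omega$ and the uniform i.i.d.\ measure. Since $h<\log|A|$, this is a $(V_0,\delta_0)$-model for a sufficiently large $\delta_0$. Put $\delta_j=2^{-j}\delta_0$.

Apply Proposition~\ref{step} repeatedly to obtain $(V_j,\delta_j)$-models $(X_j,\psi_j,\lambda_j)$ with second marginals $\mu_j$. Let $N_j\le n_j$ be the values of $N$ and $n_0$ used in passing from $j$ to $j+1$. We choose them with $N_{j+1}>n_j$. For each $i\ge1$, fix functions $\phi_i,\chi_i$ that witness the $\delta_i$-invertibility of $\lambda_i$. In passing from $j$ to $j+1$, let $\cU$ be the open set of joinings that satisfy (\ref{invert}) with $(\phi_i,\chi_i,\delta_i)$ for all $1\le i\le j$.

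Let $\lambda_\infty$ be a weak limit point of $\{\lambda_j\}$, with second marginal $\mu_\infty$. For every $i\geq1$,
$$
\lambda_\infty\{Z_0\ne\phi_i(\xi)\}+\lambda_\infty\{\xi_0\ne\chi_i(Z)\}\le\delta_i .
$$
By stationarity, each of $\xi$ and $Z$ is almost surely a measurable function of the other. Hence $\mu_\infty$ is isomorphic to $\omega$. In particular, it is ergodic and its normalized entropies satisfy $f_n(1)\to h$.

For $n\ge N_0$, let $j=j(n)$ be given by $N_j\le n<N_{j+1}$. By (B), the measures $\mu_\infty$ and $\mu_{j+1}$ agree on words of length $n$ up to a factor $e^{\pm\delta_j}$. Therefore
\begin{equation}\label{transfer}
\big|F_n^{\mu_\infty}(\alpha)-F_n^{\mu_{j+1}}(\alpha)\big|\le|\alpha|\delta_j/n .
\end{equation}
By (C), we also have $P_{X_j,\psi_j}\le\max\{\Phi_{j-1},\Phi_j\}+\delta_{j-1}$ for $j\geq1$.

Consider any sequence of lengths $n$ tending to infinity. Pass to a subsequence along which $f_{V_{j-1}}$, $f_{V_j}$ and $f_{V_{j+1}}$ converge, say to $f^-$, $f$ and $f^+$. By Lemma~\ref{chain}, these functions belong to $\cC$ and satisfy $f^-\preceq f\preceq f^+$. We may also assume that either $n\le n_j$ throughout or $n>n_j$ throughout.

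For $\alpha\ge0$, the three limits agree. So (D) and (\ref{transfer}), together with $f_n(1)\to h$, give $f_n(\alpha)\to f(\alpha)=f^+(\alpha)$. Now let $\alpha<0$. If $n\le n_j$, the lower bound in (D) and the upper bound in (E) give $f_n(\alpha)\to f(\alpha)$. If $n>n_j$, the lower bound in (E) and the upper bound in (D) give $f_n(\alpha)\to f^+(\alpha)$. Both conclusions remain valid when the limit is infinite. Thus every limit point of $\{f_n\}$ belongs to $\cC$.

Conversely, let $f\in\cC$, and choose indices $j\to\infty$ with $f_{V_j}\to f$. The same argument with $n=N_j$ shows that $f$ is a limit point of $\{f_n\}$. Hence the limit set of $\mu_\infty$ is exactly $\cC$. \qed

\begin{thebibliography}{99}

\bibitem{ba} J. Barral, Inverse problems in multifractal analysis, arXiv:1311.3895.

\bibitem{bo} R. Bowen, Some systems with unique equilibrium states, {\em Math. Systems Theory} 8 (1974), 193--202.

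\bibitem{br} R. Burton and A. Rothstein, Isomorphism theorems in ergodic theory, technical report, Oregon State University, 1977.

\bibitem{alp} J. T. Campbell, J. T. Collins, R. King, S. Kalikow and R. McCutcheon, An Alpern tower independent of a given partition, arXiv:1806.02745.

\bibitem{hv} N. Haydn and S. Vaienti, The R\'enyi entropy function and the large deviation of short return times, {\em Ergodic Theory Dynam. Systems} 30 (2010), 159--179.

\bibitem{hlt} X. Hou, W. Lin and X. Tian, Complete realization of multifractal entropy spectra and pressure functions, arXiv:2605.20617.

\bibitem{kr} W. Krieger, On entropy and generators of measure-preserving transformations, {\em Trans. Amer. Math. Soc.} 149 (1970), 453--464.

\bibitem{kq} T. Kucherenko and A. Quas, Flexibility of the pressure function, arXiv:2108.00451.

\bibitem{rac} Z. Rached, F. Alajaji and L. L. Campbell, R\'enyi's divergence and entropy rates for finite alphabet Markov sources, {\em IEEE Trans. Inform. Theory} 47 (2001), 1553--1561.

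\bibitem{sh} P. C. Shields, {\em The Ergodic Theory of Discrete Sample Paths}, American Mathematical Society, 1996.

\bibitem{tv1} F. Takens and E. Verbitskiy, Generalized entropies: R\'enyi and correlation integral approach, {\em Nonlinearity} 11 (1998), 771--782.

\bibitem{tv2} F. Takens and E. Verbitskiy, R\'enyi entropies of aperiodic dynamical systems, {\em Israel J. Math.} 127 (2002), 279--302.

\bibitem{wa} P. Walters, {\em An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{wu} C. Wu, Y. Li, L. Xu and G. Han, R\'enyi entropy rate of stationary ergodic processes, arXiv:2207.07554.

\end{thebibliography}

\end{document}
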